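# A short proof of factoriality and type for the von Neumann algebras of aperiodic 2-graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang characterised when the canonical state of a single-vertex 2-graph algebra generates a factor, and computed its type, assuming that a certain fixed-point algebra has a unique trace. Later work removed the assumption using measure theory on the path space and measured equivalence relations. We give a short direct proof of the unconditional theorem, valid in every rank. One elementary norm inequality yields uniqueness of the KMS state, uniqueness of the trace, and factoriality of both the von Neumann algebra and the centraliser.

## 1. Introduction

### Setting

Let $\Lambda$ be a single-vertex $k$-graph, $k\ge1$. This is a monoid with a homomorphism $d:\Lambda\to\mathbb N^k$ such that each word of degree $p+q$ factors uniquely as a word of degree $p$ followed by a word of degree $q$. The sets $\Lambda^r=d^{-1}(r)$ are assumed finite and nonempty. Put $N_r=|\Lambda^r|$, so that $N_{p+q}=N_pN_q$. The 2-graph $\mathbb F_\theta^+$ with $m$ blue and $n$ red edges is the case $k=2$, $N_r=m^{r_1}n^{r_2}$.

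The algebra $\mathcal O$, written $\mathcal O_\theta$ in [Y2], is the universal C\*-algebra generated by isometries $s_u$ ($u\in\Lambda$) with
$$
s_us_v=s_{uv},\qquad \sum_{u\in\Lambda^r}s_us_u^*=1\quad(r\in\mathbb N^k).
$$
In particular $s_u^*s_v=\delta_{u,v}1$ when $d(u)=d(v)$. The spaces
$$
V_{p,q}=\operatorname{span}\{s_\mu s_\nu^*:\mu\in\Lambda^p,\ \nu\in\Lambda^q\}
$$
together span a dense \*-subalgebra [KP]. The matrix algebras $V_{p,p}$ generate the UHF core $\mathfrak F$. The canonical faithful state $\omega$ is the gauge expectation onto $\mathfrak F$ followed by the trace. Explicitly,
$$
\omega(s_\mu s_\nu^*)=\delta_{\mu,\nu}/N_{d(\mu)}. \tag{1}
$$
Let $(\pi,H,\Omega)$ be its GNS triple and $M=\pi(\mathcal O)''$. We also write $\omega$ for the vector state of $\Omega$ on $M$.

The dynamics is $\sigma_t(s_u)=N_{d(u)}^{-it}s_u$. Its fixed-point algebra $\mathcal O^\sigma$ contains $\mathfrak F$. As in [Y2], a state $\varphi$ is *KMS* if $\varphi(ax)=\varphi(x\sigma_{-i}(a))$ for all $x\in\mathcal O$ and all entire $a$. It suffices to check this for $a=s_\mu s_\nu^*$ [BR, §5.3.1]. By definition, every KMS state satisfies
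$$
\varphi(ax)=\varphi(xa)\qquad(a\in\mathcal O^\sigma,\ x\in\mathcal O). \tag{2}
$$

An *infinite path* $\xi$ is a family of words $\xi_r\in\Lambda^r$ such that $\xi_r$ is a prefix of $\xi_{r'}$ for $r\le r'$. The shift $T^p$ deletes the prefix of degree $p$. The graph is *aperiodic* if $T^p\ne T^q$ whenever $p\neq q$. This is the form of the Kumjian–Pask condition given in [RS]; we recall the equivalence in §2.

**Theorem.** *The following are equivalent.*

1. *$\Lambda$ is aperiodic.*
2. *$M$ is a factor.*
3. *$\omega$ is the unique KMS state of $(\mathcal O,\sigma)$.*
4. *$\mathcal O^\sigma$ has a unique tracial state.*

*When these hold, $N_r>1$ for all $r\ne0$, and $M$ is an approximately finite-dimensional (AFD) factor of type III with Connes invariant*
$$
S(M)=\overline{\{N_q/N_p:p,q\in\mathbb N^k\}}.
$$
*For $\Lambda=\mathbb F_\theta^+$, the type is $\mathrm{III}_1$ if $\ln m/\ln n\notin\mathbb Q$. If $m^a=n^b$ with $a,b$ coprime positive integers, the type is $\mathrm{III}_\lambda$ with $\lambda=m^{-1/b}=n^{-1/a}$.*

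This contains the main results of [Y2] (Theorems 4.7 and 5.2 and Proposition 5.4). There, condition 4 is a hypothesis.

### Previous proofs

Yang treated 2-graphs with $\ln m/\ln n$ irrational in [Y1]. In [Y2] she treated the rational case, assuming either condition 4 or $\theta=\mathrm{id}$, and asked whether condition 4 is redundant.

In [Y3] she adapted Archbold's averaging argument for Cuntz algebras [A]. She obtained condition 4, factoriality and the type when $\Lambda$ has the "little pull-back property" or its edge numbers are multiplicatively independent. (This describes the current arXiv version. The papers [HLRS, LLNSW] credit an earlier version with the whole case $k=2$.)

The best general results cover all finite strongly connected $k$-graphs.

- An Huef, Laca, Raeburn and Sims [HLRS, Theorems 7.1 and 11.1] classify the KMS states and prove the equivalence of 1, 2 and 3. They construct a measure on the path space, show that paths with extra periods form a null set, and derive a formula for all KMS states. Christensen [Ch] gives another route to the classification, through Neshveyev's theorem on KMS states of groupoid algebras.
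- Laca, Larsen, Neshveyev, Sims and Webster [LLNSW, Theorem 3.1] build on [HLRS] to compute the type. They identify $M$ with a Feldman–Moore algebra, identify the centraliser with the algebra of a subrelation, and analyse its ergodicity.

Specialising these proofs to one vertex removes their Perron–Frobenius theory but leaves the steps just listed.

### What is new

The contribution is the proof. We show that for every aperiodic $\Lambda$,
$$
\frac1{N_r}\sum_{u\in\Lambda^r}s_u^*xs_u\longrightarrow\omega(x)1\quad\text{in norm, for all }x\in\mathcal O.
$$
The reason is that each map $x\mapsto s_u^*xs_u$ preserves $V_{p,q}$, and if $p\neq q$ then one of these maps annihilates it. An average containing that map is therefore a strict contraction of $V_{p,q}$.

I have not found this convergence statement for general aperiodic graphs in the literature. Conditions 2, 3 and 4, and factoriality of the centraliser, each follow from it in a few lines. No path-space measure, groupoid, crossed product, theory of extremal KMS states, or nuclearity theorem is needed.

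Several ingredients have precedents.

- The averaging maps $E_r$ below are those of [A, Y3]. In [Y3] the little pull-back property makes the average of a monomial a single term. Estimating on the whole space $V_{p,q}$ makes this unnecessary.
- Killing monomials with a suitable word is standard in uniqueness theorems for graph algebras. Geometric decay from repeated chances to meet such a word also underlies the measure estimates of [HLRS, §8].
- The central unitary in §4 is due to Davidson and Yang [DY], and the bijection defining it is constructed as in [HLRS, §5].

### Results quoted

We use three general facts, none of which concerns graphs. All three are also used in [Y2].

**(A)** The GNS vector $\Omega$ of a KMS state is separating for $\pi(\mathcal O)''$, and its modular operator satisfies $\Delta^{it}\pi(x)\Omega=\pi(\sigma_t(x))\Omega$ [BR, §5.3.1].

**(B)** Let $\omega$ be a faithful normal state on a factor $M$. If the centraliser $M_\omega=\{a\in M:\omega(ay)=\omega(ya)\text{ for all }y\in M\}$ is a factor, then $S(M)=\operatorname{Sp}\Delta$ [C1, §3.2], [S, §28.3]. The types $\mathrm{III}_\lambda$ ($0<\lambda<1$) and $\mathrm{III}_1$ are characterised by $S(M)=\{0\}\cup\lambda^{\mathbb Z}$ and $S(M)=[0,\infty)$, respectively.

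**(C)** A factor $M$ on a separable Hilbert space $H$ is AFD if there is a norm-one projection of $B(H)$ onto $M'$. This is Connes' theorem that injective factors are AFD [C2], together with the fact that injectivity passes to commutants.

## 2. The averaging estimate

Suppose $T^p\xi\neq T^q\xi$ for some infinite path $\xi$. These two paths have different prefixes $\alpha,\beta$ of some common degree. A long enough prefix $w$ of $\xi$ then satisfies
$$
w=\mu_0\alpha w'=\nu_0\beta w'',\qquad d(\mu_0)=p,\quad d(\nu_0)=q,\quad d(\alpha)=d(\beta),\quad\alpha\ne\beta. \tag{3}
$$
We say that such a word $w$ *separates* $p$ and $q$.

If $\Lambda$ is aperiodic, every pair $p\ne q$ has a separating word. Concatenating these countably many words gives a single path whose shifts are all distinct. So our definition of aperiodicity agrees with that of [KP, DY], which asks for such a path.

**Lemma 1.**

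(a) *$s_u^*V_{p,q}s_u\subseteq V_{p,q}$ for every $u\in\Lambda$.*

(b) *If $w$ separates $p$ and $q$, then $s_w^*V_{p,q}s_w=0$.*

*Proof.* Let $\mu\in\Lambda^p$ and $\nu\in\Lambda^q$.

(a) Put $r=d(u)$. Inserting $1=\sum_{v\in\Lambda^r}s_vs_v^*$ gives
$$
s_u^*s_\mu s_\nu^*s_u=\sum_{v\in\Lambda^r}(s_u^*s_{\mu v})(s_u^*s_{\nu v})^*.
$$
Factor $\mu v=u'\mu'$ with $d(u')=r$ and $d(\mu')=p$. Then $s_u^*s_{\mu v}=\delta_{u,u'}s_{\mu'}$. In the same way $s_u^*s_{\nu v}$ is either $0$ or $s_{\nu'}$ with $d(\nu')=q$. So every summand lies in $V_{p,q}$.

(b) By (3),
$$
s_w^*s_\mu s_\nu^*s_w=\delta_{\mu,\mu_0}\,\delta_{\nu,\nu_0}\;s_{w'}^*\,s_\alpha^*s_\beta\,s_{w''}=0.\qquad\square
$$

Define
$$
L_r(x)=\frac1{N_r}\sum_{u\in\Lambda^r}s_u^*xs_u,\qquad \Gamma_r(x)=\sum_{v\in\Lambda^r}s_vxs_v^*.
$$
The map $L_r$ is a unital contraction, and $\Gamma_r$ is a unital \*-homomorphism. Unique factorisation gives $L_rL_{r'}=L_{r+r'}$ and $\Gamma_r\Gamma_{r'}=\Gamma_{r+r'}$. We write $r\to\infty$ when every coordinate of $r$ tends to infinity.

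**Proposition 2.** *If $\Lambda$ is aperiodic, then $\|L_r(x)-\omega(x)1\|\to0$ as $r\to\infty$, for every $x\in\mathcal O$.*

*Proof.* By linearity, density and contractivity, we may take $x=s_\mu s_\nu^*$ with $\mu\in\Lambda^p$ and $\nu\in\Lambda^q$.

If $p=q$, then $L_p(x)=(\delta_{\mu,\nu}/N_p)1=\omega(x)1$. Hence $L_r(x)=\omega(x)1$ for all $r\ge p$.

If $p\ne q$, then $\omega(x)=0$. Let $w$ separate $p$ and $q$, and put $c=d(w)$. By Lemma 1, $L_c$ maps $V_{p,q}$ into itself, and one of its $N_c$ summands vanishes there. Hence
$$
\|L_c(y)\|\le\Bigl(1-\frac1{N_c}\Bigr)\|y\|\qquad(y\in V_{p,q}).
$$
Iterating gives $\|L_r(x)\|\le(1-1/N_c)^j$ whenever $j\ge1$ and $r\ge jc$. $\square$

**Corollary 3.** *Let $\Lambda$ be aperiodic, and let $B$ be a C\*-algebra with $\mathfrak F\subseteq B\subseteq\mathcal O$. Let $\varphi$ be a bounded linear functional on $B$ such that $\varphi(ax)=\varphi(xa)$ for all $a\in\mathfrak F$ and $x\in B$. Then $\varphi=\varphi(1)\,\omega|_B$.*

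*Proof.* For $u,v\in\Lambda^r$ put $e_{uv}=s_us_v^*\in\mathfrak F$. For $x\in B$ let
$$
E_r(x)=\Gamma_r(L_r(x))=\frac1{N_r}\sum_{u,v\in\Lambda^r}e_{vu}\,x\,e_{uv}\in B.
$$
By Proposition 2, $E_r(x)\to\omega(x)1$ in norm. On the other hand,
$$
\varphi(E_r(x))=\frac1{N_r}\sum_{u,v}\varphi(x\,e_{uv}e_{vu})=\sum_u\varphi(x\,e_{uu})=\varphi(x).
$$
Letting $r\to\infty$ gives the result. $\square$

## 3. The aperiodic case

### Two elementary identities

These hold for every $\Lambda$.

First, $\omega$ is KMS. For $u,v\in\Lambda^r$ we have $\omega(s_uys_v^*)=\delta_{u,v}\,\omega(y)/N_r$. This follows from (1) when $y$ is a monomial, and hence holds for all $y$. Therefore
$$
\omega(s_ux)=\sum_{v\in\Lambda^r}\omega\bigl(s_u(xs_v)s_v^*\bigr)=N_r^{-1}\omega(xs_u).
$$
Taking adjoints gives $\omega(s_u^*x)=N_r\,\omega(xs_u^*)$. So for $a\in V_{p,q}$,
$$
\omega(ax)=(N_q/N_p)\,\omega(xa)=\omega(x\sigma_{-i}(a)).
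$$

Second, for $u\in\Lambda^r$ we have $\Gamma_r(y)s_u=s_uy$ and $s_u^*\Gamma_r(y)=ys_u^*$. Together with $\Gamma_r(1)=1$, this gives
$$
\Gamma_r(y)=y\ \text{ for all }r\quad\Longleftrightarrow\quad y\text{ commutes with all }s_u\text{ and }s_u^*. \tag{4}
$$
The same holds for $y\in B(H)$, with $\pi(s_u)$ in place of $s_u$.

For the rest of this section, $\Lambda$ is aperiodic.

### Conditions 3 and 4

By (2) and Corollary 3 with $B=\mathcal O$, every KMS state equals $\omega$.

By (2), $\omega$ restricts to a tracial state on $\mathcal O^\sigma$. By Corollary 3 with $B=\mathcal O^\sigma$, it is the only one.

### Condition 2

By (2) and weak density, $\pi(\mathfrak F)\subseteq M_\omega$. Let $z\in\pi(\mathfrak F)'\cap M$, and define $\varphi(x)=\omega(\pi(x)z)$ for $x\in\mathcal O$. For $a\in\mathfrak F$,
$$
\varphi(ax)=\omega\bigl(\pi(x)z\,\pi(a)\bigr)=\omega\bigl(\pi(xa)z\bigr)=\varphi(xa).
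$$
Corollary 3 gives $\varphi=\omega(z)\,\omega$. That is, $z\Omega-\omega(z)\Omega$ is orthogonal to the dense subspace $\pi(\mathcal O)\Omega$. Since $\Omega$ is separating by (A), we get $z=\omega(z)1$. Thus
$$
\pi(\mathfrak F)'\cap M=\mathbb C1.
$$
The centres of $M$ and of $M_\omega$ both lie in this relative commutant. So **both $M$ and $M_\omega$ are factors**.

### The type

For $\mu\in\Lambda^p$ and $\nu\in\Lambda^q$, the vector $\pi(s_\mu s_\nu^*)\Omega$ has squared norm $1/N_q>0$. By (A) it is an eigenvector of $\Delta$ with eigenvalue $N_q/N_p$. These vectors span a dense subspace of $H$, so (B) gives
$$
S(M)=\operatorname{Sp}\Delta=\overline G,\qquad G=\{N_q/N_p:p,q\in\mathbb N^k\}.
$$

We check that $N_r>1$ for $r\ne0$. If $\Lambda^r=\{u\}$, the rule $ue=e'u$ defines a permutation $e\mapsto e'$ of the finitely many edges. Some power $u^j$ with $j\ge1$ then commutes with every word. Hence $u^j\xi=\xi$ for all $\xi$, so $T^{jr}=T^0$. Aperiodicity forces $r=0$.

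Thus $G$ is a nontrivial subgroup of $(0,\infty)$. It is either dense or equal to $\lambda^{\mathbb Z}$ for some $0<\lambda<1$, and $M$ has type $\mathrm{III}_1$ or $\mathrm{III}_\lambda$ accordingly.

For $\mathbb F_\theta^+$ we have $G=m^{\mathbb Z}n^{\mathbb Z}$, which is dense when $\ln m/\ln n\notin\mathbb Q$. If $m^a=n^b$ with $\gcd(a,b)=1$, put $\lambda=m^{-1/b}=n^{-1/a}$. Then $G=\lambda^{b\mathbb Z+a\mathbb Z}=\lambda^{\mathbb Z}$.

### Approximate finite-dimensionality

This is the usual amenability argument. Fix an invariant mean on the abelian semigroup $\mathbb N^k$, and define a contraction $P:B(H)\to B(H)$ by
$$
\langle P(y)\eta,\zeta\rangle=\operatorname{mean}_r\,\langle\Gamma_r(y)\eta,\zeta\rangle\qquad(\eta,\zeta\in H).
$$
It fixes $M'$ pointwise. Invariance of the mean gives $\Gamma_rP=P$ for all $r$, so $P$ has range in $M'$ by (4). Since $H$ is separable, (C) shows that $M$ is AFD.

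## 4. The periodic case

Suppose $T^p=T^q$ with $p\neq q$. We show that conditions 2, 3 and 4 all fail.

Write $\mu\sim\nu$ if $\mu\xi=\nu\xi$ for every infinite path $\xi$. This equivalence relation is preserved by multiplication on either side. Equivalent words of the same degree are equal.

Given $\mu\in\Lambda^p$, choose any $\kappa\in\Lambda^q$ and factor $\kappa\mu=\kappa'\nu$ with $d(\kappa')=p$ and $d(\nu)=q$. Then for all $\xi$,
$$
\mu\xi=T^q(\kappa\mu\xi)=T^p(\kappa'\nu\xi)=\nu\xi.
$$
So each $\mu\in\Lambda^p$ is equivalent to exactly one word $h(\mu)\in\Lambda^q$. By symmetry $h$ is a bijection. Hence $N_p=N_q$, and
$$
U=\sum_{\mu\in\Lambda^p}s_\mu s_{h(\mu)}^*
$$
is a unitary in $\mathcal O^\sigma$. For any $r$,
$$
U=\sum_{\mu\in\Lambda^p,\ v\in\Lambda^r}s_{\mu v}s_{h(\mu)v}^*,\qquad
\Gamma_r(U)=\sum_{\mu\in\Lambda^p,\ v\in\Lambda^r}s_{v\mu}s_{vh(\mu)}^*.
$$
In both sums the first subscript runs once through $\Lambda^{p+r}$, and the second is the unique word of degree $q+r$ equivalent to the first. So $\Gamma_r(U)=U$, and $U$ is central by (4).

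We have $U\in V_{p,q}$ and $U^2=\sum_\mu s_\mu Us_{h(\mu)}^*\in V_{2p,2q}$. Hence $\omega(U)=\omega(U^2)=0$ by (1). In particular the central unitary $\pi(U)$ is not a scalar, so condition 2 fails.

The element $g=1+\tfrac12(U+U^*)$ is positive and central, with $\omega(g)=1$. So $\varphi(x)=\omega(xg)$ is a KMS state, and $\varphi(U)=\tfrac12\ne\omega(U)$. Thus condition 3 fails. By (2), $\varphi$ and $\omega$ restrict to tracial states on $\mathcal O^\sigma$. They differ at $U$, so condition 4 fails.

This completes the proof of the Theorem. $\blacksquare$

## 5. A by-product

For aperiodic $\Lambda$, every C\*-algebra $B$ with $\mathfrak F\subseteq B\subseteq\mathcal O$ is simple. Indeed, a nonzero closed ideal of $B$ contains a nonzero $x\ge0$. It then contains every $E_r(x)$, and hence their limit $\omega(x)1$, which is nonzero because $\omega$ is faithful.

In particular, the simplicity of $\mathcal O$ [KP, DY] and of $\mathcal O^\sigma$ [Y2, Theorem 3.1] follow from Proposition 2. Neither was used above.
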